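# Exchange of stability and asymmetric solitons in cubic–quintic nonlinear Schrödinger lattices at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-humped solitons of the cubic–quintic discrete nonlinear Schrödinger equation with no restriction on the coupling. At every power, we prove that a site-centered or bond-centered soliton is stable if and only if it is stable under antisymmetric perturbations. Stability therefore changes only where asymmetric solitons bifurcate. For large powers we determine the complete bifurcation diagram. The two symmetric branches exchange stability infinitely often, and all asymmetric solitons connecting them are unstable.

## 1. Introduction

Discrete nonlinear Schrödinger (DNLS) equations with competing nonlinearities support many coexisting solitons [5]. Chong and Pelinovsky [6] studied the cubic–quintic lattice at weak coupling with a six-parameter variational approximation, which captures five narrow branches. Their computations showed site-centered and bond-centered solitons changing stability at pitchfork bifurcations of asymmetric solitons, rather than at the nearby folds. They also suggested that the branches snake indefinitely.

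Snaking was later explored numerically [15] and by variational approximations [13]. The rigorous results known to us require weak coupling or assume properties of fronts.

- Variational approximations were justified near the anti-continuum limit in [7].
- Alfimov, Korchagin and Pelinovsky [1] determined the stability of several families of DNLS states in that limit, at a fixed frequency and away from bifurcations.
- Bramburger and Sandstede [4], following [3], showed that a loop of fronts with quadratic folds generates branches of wide symmetric and asymmetric states. They verified this hypothesis for small coupling. It fails for some other bistable nonlinearities [9].
- Ruan, Hughes and Bramburger [14] related the spectrum of wide states of the dissipative lattice to that of their fronts. This does not settle DNLS stability, in which conservation of power enters.

Our aim is to prove the scenario of [6] for every coupling. Theorem 2 gives an exact stability criterion for symmetric solitons of any power. Theorems 1 and 3 list all solitons of large power and determine their stability. The matching of fronts follows [3, 4]. The new ingredients are an exact count of fronts, obtained by including complex ones, and a sum-of-squares formula for the constrained second variation.

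The model is
$$i\dot\psi_n+C\Delta\psi_n+B|\psi_n|^2\psi_n-Q|\psi_n|^4\psi_n=0,\qquad n\in\mathbb Z,$$
where $\Delta\psi_n=\psi_{n+1}+\psi_{n-1}-2\psi_n$ and $C,B,Q>0$. It conserves the Hamiltonian and the power $M=\sum|\psi_n|^2$. Rescaling time and amplitude replaces $(C,B,Q)$ by $(1,\beta,1)$, where $\beta=B/\sqrt{CQ}$. Steady states $\psi_n=u_ne^{i\omega t}$ then solve
$$\Delta u_n=f(u_n),\qquad f(u)=\omega u-\beta u^3+u^5. \tag{1}$$

A *soliton* is a positive solution in $\ell^2$ that is first nondecreasing and then nonincreasing. After a translation, it is *site-centered* if $u_{-n}=u_n$ and *bond-centered* if $u_{1-n}=u_n$. Otherwise it is *asymmetric*. A soliton can be neither concave in its tails nor convex everywhere, so $0<\omega<\beta^2/4$. Thus
$$f(u)=u(u^2-a^2)(u^2-b^2),\qquad 0<a<b,$$
and $b=b(\omega)$ has negative derivative.

The spectral problem is
$$Lv=-\lambda w,\qquad L_-w=\lambda v,\qquad L=-\Delta+f'(u_n),\qquad L_-=-\Delta+f(u_n)/u_n.$$
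A soliton is *unstable* if there is an eigenvalue with $\operatorname{Re}\lambda>0$, and *stable* otherwise. Since $u>0$, we have $L_-\ge0$ with kernel spanned by $u$. The following facts are then standard [8, 10].

- Unstable eigenvalues are real, and their number is the negative index of the form $\langle Lv,v\rangle$ on $u^\perp$.
- If this form is positive definite on $u^\perp$, the soliton is orbitally stable in $\ell^2$.
- If $L$ is invertible and $dM/d\omega<0$, the index on $u^\perp$ equals the index of $L$.

Section 2 treats the steady states, and Section 3 their stability.

## 2. Exact count of the steady-state solutions

**Theorem 1.** *For every $\beta>0$ there exist $0<\omega_-<\omega_+<\beta^2/4$ and $M_0$ such that, up to translations and reflections, every soliton with $M>M_0$ lies on one of the following branches.*

*(a) One curve of site-centered solitons and one curve of bond-centered solitons. Along each, $M\to\infty$ and $\omega$ oscillates between quadratic folds that approach $\omega_\pm$. Near each fold there is exactly one point where $L$ has an antisymmetric null vector. These points are pitchfork bifurcations, and there are no others.*

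*(b) Arcs of asymmetric solitons, one at each pitchfork, each joining the two curves. The interior of each arc is a graph over $\omega$, on which $L$ is invertible with index one and $dM/d\omega<0$.*

We use repeatedly that a bounded convex or concave sequence on $\mathbb Z$ is constant. Applied to $(u-b)_+$, this gives $u\le b$ for bounded real solutions. We also use two properties of real equations $\Delta y_n=c_ny_n$.

- **(P1)** A nonnegative solution is positive or identically zero.
- **(P2)** If $c_n>0$ for $n>n_0$ and $y_n\to0$, then for $n\ge n_0$ the sign of $y_n$ is constant and $|y_n|$ is nonincreasing. The mirror statement holds at $-\infty$.

The difference of two solutions of (1) satisfies such an equation. In particular, $d_n=u_{n+1}-u_n$ does, with $c_n$ equal to the divided difference $f[u_n,u_{n+1}]$. Hence a soliton is strictly monotone on each side, apart from a possible tie at the top. By (P2), real solutions close to a soliton are solitons.

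For $y>0$ and finitely supported $v=y\phi$, we have the ground-state representation
$$\langle Lv,v\rangle=\sum y_ny_{n+1}(\phi_{n+1}-\phi_n)^2+\sum y_n(Ly)_n\phi_n^2. \tag{2}$$
Finally, for a positive solution put $r_n=u_{n+1}/u_n$ and $\ell_n=u_n^2-u_{n+1}u_{n-1}$. Then
$$\ell_n=u_{n-1}u_n(r_{n-1}-r_n),\qquad \ell_{n+1}-\ell_n=u_nu_{n+1}(u_{n+1}^2-u_n^2)(\beta-u_n^2-u_{n+1}^2). \tag{3}$$

A *front* is a complex solution of (1) that tends to $0$ at $-\infty$ and to $b$ at $+\infty$.

**Lemma 1.** *At a real increasing front, $L$ has at most one nonpositive eigenvalue. In particular, a null vector has one sign.*

*Proof.* On $[0,b]$, the function $f'$ first decreases and then increases. On a bond containing its minimum, $f[u_n,u_{n+1}]$ is smaller than one of $f'(u_n)$ and $f'(u_{n+1})$. Hence there is a site $j$ such that
$$f'(u_n)>f[u_n,u_{n+1}]\quad(n<j),\qquad f'(u_n)>f[u_{n-1},u_n]\quad(n>j).$$
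Apply (2) with $y_n=d_n$ to the left of $j$ and $y_n=d_{n-1}$ to the right. It shows that $L$ is positive on $\{v_j=0\}$. ∎

Call a front *admissible* if it is real and increasing, or if, after possibly conjugating it, its values lie in the open first quadrant and both $\arg u_n$ and $\arg(u_n-b)$ strictly decrease.

At any front, $L$ is Fredholm of index zero on $\ell^\infty$, with kernel of dimension at most one. So (1) reduces locally to one analytic equation. The order of its zero is the *multiplicity* of the front.

**Lemma 2.** *For all $0<a<b$ there are exactly two admissible fronts, counted with multiplicity and up to translation.*

*Proof. Step 1: fronts are isolated.* This is a version of Ushiki's theorem [16]. Equation (1) defines a polynomial automorphism of $\mathbb C^2$. The unstable manifold of $(0,0)$ and the stable manifold of $(b,b)$ are parametrized by injective entire immersions $\Phi$ and $\Psi$, with $\Psi(0)=(b,b)$.

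At a non-isolated solution of $\Phi(\zeta)=\Psi(\xi)$, the two curves coincide locally. Such solutions therefore form the graph of a nonvanishing holomorphic function $\varphi$ on an open set. This graph is closed in $\mathbb C^2$, so $\varphi\to\infty$ at the boundary of the set. By Radó's theorem, $1/\varphi$ extended by zero is entire. The open set is thus empty or dense.

All bounded solutions obey a common bound, because $\sup|f(u_n)|\le4\sup|u_n|$. Density would therefore make $\Phi$ bounded, which is impossible.

*Step 2: admissibility is open.* Write $u_n=x_n+iy_n$. Since $f$ is real and odd, both $x$ and $y$ satisfy real equations of the type in (P1). For $c\in\{0,b\}$ put
$$k_c(u)=\frac{f(u)}{u-c},\qquad J_n^c=\operatorname{Im}\big[\overline{(u_n-c)}\,(u_{n+1}-c)\big].$$
In the first quadrant, admissibility means $J^0_n,J_n^b<0$ for all $n$. Equation (1) gives
$$J_n^c-J_{n-1}^c=|u_n-c|^2\operatorname{Im}k_c(u_n),\qquad J^c_{\pm\infty}=0. \tag{4}$$
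Here $\operatorname{Im}k_0=\operatorname{Im}(u^2)(2\operatorname{Re}u^2-\beta)$. The derivative of $k_b=u(u+b)(u^2-a^2)$ has exactly one zero in $[0,b]$, an interior one where it changes from negative to positive.

Let fronts $u^j$, with convergent real parameters, tend uniformly to an admissible front $u$.

If $u$ is non-real, the required inequalities persist on a large finite window. They follow in the tails from (P2) and (4). If $u$ and $u^j$ are real, the same argument applies to $d_n>0$.

Suppose $u$ is real and $u^j$ is not. By (P2), along subsequences $y^j/\|y^j\|_\infty$ converges pointwise to a nonzero null vector of $L$. By Lemma 1 and (P2), $u^j$ or its conjugate lies in the first quadrant for large $j$. The increments in (4) are then first negative and later positive, with at most one undetermined sign in between. Hence $J^c_n<0$.

*Step 3: compactness.* Let $u^j$ be admissible, with values in the closed first quadrant and parameters converging in $\{0<a<b\}$. For each of these fronts, $\min(x_n,b)$ is nondecreasing. Indeed, in the non-real case $x_n/y_n$ and $(x_n-b)/y_n$ increase. Use the first fact when $y_{n+1}\ge y_n$ and the second otherwise.

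Translate so that $|u_n^j|$ first exceeds a small fixed number at $n=0$. A subsequence converges pointwise to a nonzero bounded solution $u$, with uniform exponential decay at $-\infty$. We have $x>0$ by (P1), since $x\equiv0$ would make $y$ convex.

We claim that $\arg u_n\to0$ and $\min(x_n,b)\to b$ at $+\infty$. If $y\equiv0$, then $u$ is nondecreasing, and its limit cannot be $a$ because $u$ would be convex. If $y>0$, both arguments converge. A positive limit of $\arg u_n$ would force convergence to a non-real zero of $f$. So $y_n\to0$, and $\arg(u_n-b)\le\arg(u_0-b)<\pi$ gives the claim.

By monotonicity, any pointwise limit of $u^j_{n+n_j}$ with $n_j\to\infty$ is now a bounded real solution not smaller than $b$. It therefore equals $b$. Hence $u$ is a front and $u^j\to u$ uniformly.

If $u$ is real, it is admissible by (P1). Otherwise $J^c\le0$, and we must exclude $J_n^c=0$. In that event $u_n$ and $u_{n+1}$ lie on one ray from $c$, and (4) gives
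$$\operatorname{Im}k_c(u_n)\ge0\ge\operatorname{Im}k_c(u_{n+1}). \tag{5}$$

- If $c=0$, then (5) implies $|u_{n+1}|\le|u_n|$. But inward motion on this ray strictly increases $\arg(u-b)$.
- If $c=b$, note that $\arg k_b=\arg u+\arg(u+b)+\arg(u^2-a^2)$ lies in $(0,2\pi)$ and strictly increases outward along the ray. So (5) implies $|u_{n+1}-b|\ge|u_n-b|$. But outward motion strictly increases $\arg u$.

In either case $u_{n+1}=u_n$. Then (5) holds for both values of $c$, so $k_0(u_n)/k_b(u_n)=1-b/u_n$ is real. This is a contradiction.

*Step 4: the count.* By Steps 1–3 and Rouché's theorem, the count is finite and constant on the connected set $\{0<a<b\}$. Take $b=2a$ large, which is the anti-continuum limit [12]. After division by $a$, every bounded complex solution is uniformly close to a sequence of roots. By contraction it is the only solution near that sequence, so it is real, and it is nondegenerate.

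An increasing front has at most one site near $a$, because $2+f[u_n,u_{n+1}]=(d_{n+1}+d_{n-1})/d_n>0$. The remaining sequences are $(\dots,0,b,\dots)$ and $(\dots,0,a,b,\dots)$. Both give increasing fronts by (P2). ∎

**Lemma 3.** *For fixed $\beta$, the real increasing fronts form one smooth curve $(u,\omega)=(F(x),\Omega(x))$, $x\in\mathbb R$, with $F_n(x+1)=F_{n+1}(x)$. The $1$-periodic function $\Omega$ has exactly two critical points per period, both nondegenerate. The operator $L$ is positive definite where $\Omega'<0$, and invertible with index one where $\Omega'>0$.*

*Proof.* At $\omega=3\beta^2/16$, the primitive of $f$ has equal minima at $0$ and $b$. Neighboring minimal equilibria are joined by a monotone heteroclinic configuration [2], so an increasing front exists.

The frequencies of increasing fronts stay away from $0$ and $\beta^2/4$. Otherwise, normalizing by $u_0\le b/2<u_1$, we would obtain a bounded concave or convex limit. It would be the constant $b/2$, which is not a zero of $f$.

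By Lemma 1, $\partial_\omega f=u$ is not orthogonal to a null vector. With Steps 2 and 3, this shows that the increasing fronts modulo translation form finitely many circles. By Lemma 2, $\omega$ takes each value at most twice, counting multiplicity. Each circle therefore has exactly two folds, both quadratic, and different circles have disjoint frequency ranges.

If increasing fronts exist at $\omega_1<\omega_2$, they are a supersolution and a subsolution at every intermediate frequency. The second decays faster and has a lower limit, so a translation orders them. For small $\epsilon$, the iteration $u\mapsto u+\epsilon(\Delta u-f(u))$ preserves order and monotonicity, and it produces an increasing front between them. So there is only one circle.

Differentiating (1) along the circle gives $LF'=-\Omega'F$. Pairing with the ground state of $L$ shows that the lowest eigenvalue changes sign at each fold. Let $F^s(\omega)$ be the arc with $L>0$, oriented so that $\Omega'<0$. Since $L^{-1}$ preserves positivity, $F'>0$ on this arc and at its ends.

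Let $F^u(\omega)$ continue $F^s$ past the lower fold. Near that fold, $F^s_n<F^u_n<F^s_{n+1}$. By (P1) and (P2), this order persists up to the upper fold. There $F^u$ meets a translate of $F^s$ from below, since $F'>0$. That translate must be $(F^s_{n+1})$, so one circuit shifts the front by one site. ∎

*Proof of Theorem 1.* Let $\omega_\pm=\Omega(x_\pm)$ be the extreme values of $\Omega$, with $x_+<x_-<x_++1$.

*Every soliton of large power consists of two fronts.* Ratios of neighboring values of a soliton are at most $2+\beta^2/4$. On the increasing side, while $u_n^2\le\beta/4$, (3) therefore gives $\ell_n\ge cu_n^4$ and $r_{n-1}-r_n\ge cu_n^2$, with $c=c(\beta)>0$. Summing on both sides, the power carried by $\{u_n^2\le\beta/4\}$ is uniformly bounded.

Along a sequence with $M\to\infty$, the interval $\{u_n^2>\beta/4\}$ thus becomes arbitrarily long. Seen from its left end, a subsequence converges to a nonzero nondecreasing solution that vanishes at $-\infty$. This limit is neither convex nor concave, so $0<\omega<\beta^2/4$ and it is a front. The right end is treated in the same way. Between the two fronts the soliton is uniformly close to $b$, because it has one hump.

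*Matching.* Fix an interval $I$ covering several periods, so far to the right that $F_n(x)$ is close to $b$ for $n\ge0$ and $x\in I$. Let $U_n(\zeta,\omega)$ parametrize the solutions that decay at $-\infty$. Let $W_n(\xi,\omega)$, $n\ge0$, be the solution near $b$ with $W_0=\xi$. The front curve is the regular zero set of $\Theta=U_1-W_1(U_0,\omega)$, and we use $(x,\Theta)$ as coordinates near it.

By contraction, there is a unique solution near $b$ on $0\le n\le N$ with given end values $\xi_1,\xi_2$. It equals
$$W_n(\xi_1,\omega)+W_{N-n}(\xi_2,\omega)-b+O(e^{-cN}).$$
This also holds for nearby complex data, so the remainder may be differentiated.

Attaching a decaying solution at each end gives two equations $\Theta_i=O(e^{-cN})$, together with equality of the two frequencies. Evaluate the remainders at the mean frequency and eliminate $\Theta_1,\Theta_2$. Near the set $\Omega(x_1)=\Omega(x_2)$, what remains is
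$$(x_1-x_2)\,G_N(x_1,x_2)=0,\qquad G_N=\frac{\Omega(x_1)-\Omega(x_2)}{x_1-x_2}+O(e^{-cN}), \tag{6}$$
$$\omega=\frac{\Omega(x_1)+\Omega(x_2)}2+O(e^{-cN}),\qquad M=Nb(\omega)^2+\mathcal M(x_1)+\mathcal M(x_2)+O(e^{-cN}). \tag{7}$$
Here $\mathcal M$ is smooth and independent of $N$. The remainders are symmetric in $x_1,x_2$ and exponentially small in every $C^k$ norm. The resulting solutions are solitons, by (P2) in the tails and convexity of $b-u$ on the plateau. Null vectors of $L$ correspond to null vectors of the Jacobian of $((x_1-x_2)G_N,\omega)$.

*The branches.* Moving the left cut by one site replaces $(x_1,N)$ by $(x_1-1,N+1)$. It therefore suffices to consider $0\le x_1-x_2\le1$, and the line $x_1-x_2=1$ can be treated as the diagonal for $N+1$.

The diagonal gives solitons symmetric about $N/2$. The pieces for $N$ and $N+2$ overlap and form the two curves in (a). On the diagonal, $\omega=\Omega(x)+O(e^{-cN})$ and $G_N=\Omega'(x)+O(e^{-cN})$. This locates the folds and the antisymmetric null vectors.

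Inside the strip, the set $\Omega(x_1)=\Omega(x_2)$ consists of an arc from $(x_-,x_-)$ to $(x_++1,x_+)$, an arc from $(x_+,x_+)$ to $(x_-,x_--1)$, and their translates. Away from their ends these arcs are regular graphs over $\omega$, so they persist.

Near a diagonal end, use $\bar x=(x_1+x_2)/2$ and $s=(x_1-x_2)^2/4$. There $\partial_{\bar x}G_N$ is close to $\Omega''(x_\pm)\ne0$. Thus $G_N=0$ determines $\bar x(s)$ with bounded derivative, and $d\omega/ds$ is close to $\Omega''(x_\pm)/2$. This is a nondegenerate pitchfork.

It follows that $L$ is invertible in the interior of each arc. By (7), uniformly along the arc,
$$\frac{dM}{d\omega}=N\frac{d(b^2)}{d\omega}+O(1)<0.$$

Away from the folds, for large $N$, the index of $L$ is the sum of the indices of the two fronts (compare [14]). Truncated eigenvectors give the lower bound, and a slowly varying partition of unity on the plateau gives the upper bound. By Lemma 3 the sum is one in the middle of an arc. Invertibility keeps it constant along the arc. ∎

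## 3. Exact criterion of spectral stability

Let $u$ be a symmetric soliton, with "even" and "odd" referring to its center. Let $\Lambda$ be the bottom of the spectrum of $L$ on odd sequences.

**Theorem 2.** *Let $\beta>0$, and let $u$ be any site-centered or bond-centered soliton. If $\Lambda\ge0$, then $L$ is positive definite on the even sequences orthogonal to $u$. Consequently:*

*(a) $u$ is stable if and only if $\Lambda\ge0$, and it is orbitally stable if $\Lambda>0$;*

*(b) near a stable soliton, the symmetric branch is an analytic graph over $M$;*

*(c) asymmetric solitons bifurcate wherever $\Lambda$ changes sign along the branch.*

Thus the Vakhitov–Kolokolov slope condition never has to be checked. Critical points of the power occur only on parts of a symmetric branch that are already unstable.

Assume $\Lambda\ge0$. We work on $n\le0$, where $u$ increases. Put $\kappa_n=1$, except that $\kappa_0=1/2$ in the site-centered case. Let $z$ solve $Lz=0$ and be positive and decaying near $-\infty$. Then
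$$z_n>0\quad(n\le-1),\qquad z_0\ge0.$$
Indeed, suppose $z_{j+1}$ is the first nonpositive value, with $j\le-1$. The odd extension of $z\mathbf 1_{n\le j}$ has quadratic form $2z_jz_{j+1}\le0$, so it is a null vector and $z_{j+1}=0$. A null vector cannot vanish at two adjacent sites, so $j=-1$.

Write $\rho_n=u_n^2$, $\nu_n=\kappa_nu_nz_n$ and $Z_n=\sum_{k\le n}\nu_k$. Also put
$$h(\rho)=2+\omega-\beta\rho+\rho^2,\qquad h_n=h(\rho_n)=r_n+1/r_{n-1}.$$

**Lemma 4.** *The ratios $r_n$ strictly decrease for $n\le0$. Let $n\le-1$, $r=r_n$ and $r_+=r_{n+1}$. Then*
$$\frac{z_{n+1}}{z_n}\ge\frac{r(r_+-1)}{r-1},\qquad Z_n\le\frac{r^2\nu_n}{r^2-1}. \tag{8}$$
*If $r_+\ge1$, then*
$$\omega-\rho_{n+1}^2\le\frac{(r-1)^2}{r}+\frac{r-1}{\max(r,r^2-1)}. \tag{9}$$
*In all cases, with $\delta=1-r/r_{n-1}\in(0,1)$,*
$$r-r_+\le\frac{r\delta(r^2-\delta)}{1-\delta}. \tag{10}$$

*Proof.* By (3), $\ell_n$ first increases from zero and then possibly decreases. Since $\ell_0>0$, it is positive for $n\le0$. This proves the first claim.

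The Wronskian $d_nz_{n+1}-d_{n+1}z_n$ has increments $d_nz_n(f'(u_n)-f[u_n,u_{n+1}])$. Since $f$ is first concave and then convex, this Wronskian also first increases from zero and then possibly decreases. It is nonnegative at $n=-1$, because $d_0\le0$, and hence for all $n\le-1$. This is the first inequality in (8).

It shows that $z_k/d_k$ is nondecreasing for $k\le-1$. Therefore
$$Z_n\le\frac{z_n}{d_n}\sum_{k\le n}\frac{\rho_{k+1}-\rho_k}{1+r_k}\le\frac{z_n\rho_{n+1}}{d_n(1+r)},$$
which is the second inequality.

Let $p_k=u_ku_{k+1}$, and let $\mathbb E$ denote the average over $k\le n$ with weights $(p_k-p_{k-1})/p_n$. We have $h_k(p_k-p_{k-1})=\rho_{k+1}-\rho_{k-1}$ and $h_k\rho_k=p_k+p_{k-1}$. Hence
$$\mathbb Eh=r+1/r,\qquad \mathbb E(h\rho)=p_n.$$
If $\rho_n\le\beta/2$, then $h_k\ge h_n$ for $k\le n$, and so $\mathbb E\rho\le p_n/h_n$.

For (9) we may assume $\rho_{n+1}^2<\omega$, so that $\rho_{n+1}<\beta/2$. The convex function $h$ lies above its tangent at $\rho_{n+1}$, whose value at zero is $2+\omega-\rho_{n+1}^2$. Averaging gives
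$$2+\omega-\rho_{n+1}^2\le h_{n+1}+\frac{r-r_+}{1-\mathbb E\rho/\rho_{n+1}}\le r+\frac1r+\frac{r-r_+}{rh_n-1}.$$
Now use $h_n>r$ and $h_n\ge h_{n+1}\ge1+1/r$.

For (10), note that $h_n-h_{n+1}=r-r_+-\delta/r$. The claim is immediate if this is nonpositive. Otherwise $\rho_n<\beta/2$. To the left of $\rho_n$, the function $h$ lies above its secant through $\rho_n$ and $\rho_{n+1}$. Averaging gives
$$\frac\delta r=\mathbb Eh-h_n\ge\Big(r-r_+-\frac\delta r\Big)\frac{1-r/h_n}{r^2-1}.$$
Substituting $h_n=r+(1-\delta)/r$ yields (10). ∎

Our comparison sequence is $u^3$. With $P(t)=t^3-3t+2=(t-1)^2(t+2)$, equation (1) gives
$$(Lu^3)_n=-\alpha_nu_n^3,\qquad \alpha_n=P(r_n)+P(1/r_{n-1})+2(\omega-\rho_n^2).$$
The sequence $\alpha_n$ is positive near $-\infty$ and, by Lemma 4, decreasing for $n\le0$. At a central site this uses $P(r)-P(1/r)=(r-1/r)^3$.

**Lemma 5.** *In the notation of Lemma 4, suppose $r_+\ge1$ and $\alpha_n>0$. Put $\Gamma_{n+1}=(r-r_+)(r_+-1)(r+r_++1)\ge0$. Then*
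$$\frac{\rho_{n+1}(\alpha_{n+1}+\Gamma_{n+1})}{Z_{n+1}+Z_n}<\frac{\rho_n\alpha_n}{Z_n+Z_{n-1}}.$$

*Proof.* Let $\eta=(r+1)(r-r_+)/(r^2+1)\in(0,1)$. By (8),
$$\frac{Z_{n+1}+Z_n}{Z_n+Z_{n-1}}=1+\frac{\nu_n+\nu_{n+1}}{2Z_n-\nu_n}\ge1+\frac{r^2-1}{r^2+1}\Big(1+\frac{r^2(r_+-1)}{r-1}\Big)=r^2(1-\eta).$$
It remains to show that $\alpha_{n+1}+\Gamma_{n+1}<(1-\eta)\alpha_n$. Put
$$\hat\alpha=P(r)+P(1/r)+2(\omega-\rho_{n+1}^2)<\alpha_n.$$
By (9),
$$\frac{\hat\alpha-P(r)}{2(r-1)}\le1-\frac{r+1}{2r^3}+\frac1{\max(r,r^2-1)}\le1+\frac1{r+1}.$$
The last step uses $r^2-1\ge r+1$ if $r\ge2$, and $2r^2\le(r+1)^2$ if $r\le2$. This bound is equivalent to $\eta\hat\alpha\le(r-r_+)(r^2+r-2)$. Since
$$\hat\alpha-\alpha_{n+1}=(r-r_+)(r^2+rr_++r_+^2-3),$$
we obtain $(1-\eta)\hat\alpha\ge\alpha_{n+1}+\Gamma_{n+1}$. ∎

Set $y_n=u_n^3$, with one exception. If $u$ is site-centered and $\alpha_0>0$, set
$$y_0=\tau u_{-1}^3,\qquad \tau=r_{-1}^3+\Gamma_{-1}.$$
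Define
$$A_n=-\frac{(Ly)_n}{u_n},\qquad \bar A_n=\frac1{Z_n}\sum_{k\le n}A_k\nu_k.$$
Thus $A_n=\rho_n\alpha_n$, except at $n=-1,0$ in the exceptional case, where $A_{-1}=\rho_{-1}(\alpha_{-1}+\Gamma_{-1})$. In every case $A_n$ is first positive and then possibly nonpositive. Summation by parts gives
$$\bar A_nZ_n=z_ny_{n+1}-z_{n+1}y_n\qquad(n\le-1). \tag{11}$$

**Lemma 6.** *If $\bar A_0>0$, then $\bar A_n+\bar A_{n-1}\ge A_n$ for all $n\le0$, strictly for $n\le-1$.*

*Proof.* The sign pattern of $A_n$ shows that all $\bar A_n$ are positive. So we may assume $A_n>0$. Unless $n=0$ is a central site, Lemma 5 shows that $A_k/(Z_k+Z_{k-1})$ strictly decreases for $k\le n$. Hence, for $j\le n$,
$$\bar A_jZ_j=\sum_{k\le j}\frac{A_k}{Z_k+Z_{k-1}}(Z_k^2-Z_{k-1}^2)>\frac{A_nZ_j^2}{Z_n+Z_{n-1}}. \tag{12}$$
Divide by $Z_j$ and add the cases $j=n-1$ and $j=n$.

It remains to treat $n=0$ in the exceptional case. Put
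$$r=r_{-1},\quad q=r^2,\quad R=r_{-2}=\frac r{1-\delta},\quad \theta=r-\frac1r,\quad D=\frac\delta\theta,\quad \sigma=\frac{r^3}{q+1},$$
$$X=\frac{rA_0}{2\rho_{-1}},\qquad Y=\frac{r\bar A_{-1}}{\rho_{-1}},\qquad \epsilon=\frac{\nu_0}{Z_{-1}}\ge0.$$
Since $\bar A_0=(\bar A_{-1}+\epsilon A_0)/(1+\epsilon)$, we must prove
$$2X\le(2+\epsilon)Y. \tag{13}$$
Because $r_0=1/r$, inequality (10) and the definition of $\tau$ read
$$\frac{q-1}q\le\frac{\delta(q-\delta)}{1-\delta},\qquad \tau=r^3+\frac{r\delta(q-1)}{1-\delta}\Big(1+\frac R{r+1}\Big). \tag{14}$$
They imply $\tau\ge r(q-\delta)/(1-\delta)\ge1/D$.

The secant slope of $h$ between $\rho_{-1}$ and $\rho_0$ is $-(r-D)/\rho_0$. Convexity and the identity $2+f'(u)=h+2\rho h'$ give
$$2+f'(u_0)\ge-2(\theta-D),\qquad 2+f'(u_{-1})\le\theta-\delta/r+2D/q.$$
By (12) and (8), $\bar A_{-1}\ge qA_{-1}/(q+1)$. Consequently
$$X\le1+\tau(\theta-D)\le\tau\theta,\qquad Y\ge\sigma\Big(\tau-\theta+\frac\delta r-\frac{2D}q+\frac{(1-\delta)^3}{r^3}\Big). \tag{15}$$
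Moreover, (11) and (8) give $Y\ge\tau\theta-2\epsilon\ge X-2\epsilon$. So (13) holds if $Y\ge4$, and it clearly holds if $Y\ge X$. We show that one of these always occurs.

*Case $q\ge12/5$.* Here $\sigma>1$, and
$$r(r-1)(2r+1)>3.48,\qquad \frac{3-q}{r(q-1)}+\frac3{r^3}<1.1.$$
Using $R>r$ and $(1-\delta)^3\ge1-3\delta$ in (15), we find
$$Y\ge1+\frac{q^2(q-1)}{q+1}+\delta\Big(\frac{3.48}{1-\delta}-1.1\Big).$$
For $q\ge13/5$, the first two terms already add to more than $4$. For $12/5\le q\le13/5$, (14) forces $\delta\ge1/5$, because $q^2-4.2q+4<0$ there. Then $Y\ge3.37+0.65>4$.

*Case $q\le12/5$.* Put $E=r^3D=q^2\delta/(q-1)$. Subtract the first bound for $X$ in (15) from the bound for $Y$, and again use $(1-\delta)^3\ge1-3\delta$. The result is
$$\frac{q+1}{q-1}(Y-X)\ge E-q+3\delta+\frac\delta{1-\delta}\Big(1+\frac R{r+1}\Big)\Big(1+\frac{q+1}qE\Big). \tag{16}$$
For fixed $q$, the right side increases with $\delta$. It therefore suffices to check its sign when the inequality in (14) is an equality. In that case
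$$E=\frac{q(1-\delta)}{q-\delta}\in[1-\delta,1],\qquad q-E=\frac{q^2\delta}{1-\delta},\qquad \delta\le\frac{q-1}{q^2}\le\frac14.$$
Put $t=1-\delta\ge3/4$ and $\chi=r/(r+1)$. The right side of (16), multiplied by $t/\delta$, is at least
$$3t+\Big(1+\frac\chi t\Big)\Big(1+\frac{17}{12}t\Big)-q^2\ \ge\ \frac94+\frac{33}{16}\Big(1+\frac{4\chi}3\Big)-q^2,$$
because the expression on the left increases with $t$. If $q\le9/4$, then $\chi\ge1/2$ and the bound exceeds $5.68-5.07$. If $9/4\le q\le12/5$, then $\chi\ge3/5$ and it exceeds $5.96-5.76$. Hence $Y>X$. ∎

*Proof of Theorem 2.* Let $\tilde z$ be the even extension of $z|_{n\le0}$. The sequence $L\tilde z$ is supported at the center, and $\langle y,L\tilde z\rangle=-2\bar A_0Z_0$.

If $\bar A_0\le0$, then $L\tilde z\ge0$, which also forces $\tilde z_0>0$. By (2), the form of $L$ is then positive except possibly on multiples of $\tilde z$. These are not orthogonal to $u$.

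Now let $\bar A_0>0$. Take $v=y\phi$ even, finitely supported and orthogonal to $u$. Put $m_n=\sum_{k\le n}\kappa_ku_kv_k$, so that $m_0=0$. Define
$$c_n=\frac{\bar A_n+\bar A_{n-1}-A_n}{\kappa_nu_ny_n},\qquad e_n=\frac{\bar A_n-\bar A_{n-1}}{\kappa_nu_ny_n},\qquad S=\sum_{n\le-1}\frac{(y_nv_{n+1}-y_{n+1}v_n+\bar A_nm_n)^2}{y_ny_{n+1}}.$$
Complete the square in (2) and sum by parts, using $\kappa_nu_ny_n\phi_n=m_n-m_{n-1}$. This gives
$$\tfrac12\langle Lv,v\rangle=S+\sum_{n\le0}c_n(m_n-m_{n-1})^2+\sum_{n\le-1}V_nm_n^2,\qquad V_n=e_n-e_{n+1}-\frac{\bar A_n^2}{y_ny_{n+1}}.$$
The definition of the averages $\bar A_n$ yields
$$c_n\nu_n+e_nZ_n=\bar A_n\frac{z_n}{y_n},\qquad c_{n+1}\nu_{n+1}+e_{n+1}Z_n=\bar A_n\frac{z_{n+1}}{y_{n+1}}.$$
Subtracting and using (11), we get $V_nZ_n=c_{n+1}\nu_{n+1}-c_n\nu_n$. Thus $Z$ is a positive solution of the Euler equation of the quadratic form in $m$. A second ground-state representation gives
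$$\tfrac12\langle Lv,v\rangle=S+\sum_{n\le0}c_nZ_nZ_{n-1}\Big(\frac{m_n}{Z_n}-\frac{m_{n-1}}{Z_{n-1}}\Big)^2. \tag{17}$$

Every term is nonnegative by Lemma 6. By density and Fatou's lemma, (17) holds with "$\ge$" for every even $v\in u^\perp$.

If the form vanishes, then $m_n/Z_n$ is a constant $\gamma$ for $n\le-1$, so $v_n=\gamma z_n$ there. From $S=0$ and (11) we also get $v_0=\gamma z_0$. Then $0=m_0=\gamma Z_0$, and $v=0$. In both cases strict positivity implies coercivity, because the essential spectrum of $L$ is $[\omega,\omega+4]$.

Odd sequences are orthogonal to $u$, so (a) follows from the facts recalled in Section 1.

Next consider the map $(u,\omega)\mapsto(-\Delta u+f(u),\|u\|^2)$ on even sequences. A null vector $(v,\omega')$ of its derivative has $v\perp u$ and $\langle Lv,v\rangle=0$, so it vanishes. The derivative is Fredholm of index zero, and the implicit function theorem gives (b).

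On all sequences, with $M$ as the parameter, the only eigenvalue of this derivative near zero is the simple eigenvalue $\Lambda$. A sign change of a simple eigenvalue forces bifurcation [11]. By (b), the new solutions are not even. They are close to $u$, so they are asymmetric solitons. This proves (c). ∎

**Theorem 3.** *For every $\beta>0$ and sufficiently large powers, the following hold.*

*(a) The pitchforks divide each symmetric curve into infinitely many open arcs, which are alternately orbitally stable and unstable. Each stable arc contains exactly two folds, and the unstable arcs contain none.*

*(b) Every asymmetric soliton has exactly one unstable eigenvalue.*

*(c) Up to translation, the number of stable solitons of power $M$ is*
$$\big(b(\omega_+)^{-2}-b(\omega_-)^{-2}\big)M+O(1),$$
*and the coefficient of $M$ is positive.*

*Proof.* By Theorem 1, $\Lambda$ can vanish only at the pitchforks. Away from the folds, the indices of the two fronts add. Hence $L>0$ where $\Omega'<0$. Where $\Omega'>0$, the odd combination of the truncated front eigenvectors gives $\Lambda<0$. So $\Lambda$ changes sign at each pitchfork, and Theorem 2 determines stability on the entire arcs.

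At a pitchfork, the lowest eigenvalue of $L$ has an even eigenvector and lies strictly below $\Lambda=0$. In the middle of a stable arc it is positive. It therefore vanishes at least twice inside that arc, which accounts for both folds of the period. This proves (a).

Part (b) follows from Theorem 1(b) and the index formula in Section 1.

There is one stable arc for each large $N$. By Theorem 2(b), $M$ is strictly monotone on it. By (7), its end values are $Nb(\omega_\pm)^2+O(1)$. Counting the $N$ for which $M$ lies between them gives (c). ∎

In conclusion, the exchange of stability observed in [6] takes place only through asymmetric solitons, at every coupling and power, and it repeats infinitely often. Our threshold for large power is not explicit, and we have not classified asymmetric solitons below it. The first asymmetric branch computed in [6] is stable, so the restriction in Theorem 3(b) appears to be necessary. It remains open whether that branch is the only one that can be stable.
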